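\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Odd $q$-zeta values in short intervals]
{Block Hankel determinants and\\ odd $q$-zeta values in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\zeta_q(k)=\sum_{m\ge1}m^{k-1}q^m/(1-q^m)$. Krattenthaler, Rivoal and
Zudilin proved that, when $1/q$ is an integer, the numbers
$1,\zeta_q(3),\zeta_q(5),\dots,\zeta_q(A)$ span a space of dimension
$\gg\sqrt A$ over $\Q$. We show that a bound of this kind holds in every interval of
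odd integers, at every algebraic $q$ with $0<|q|<1$, and over every number
field containing $q$: the span of $1,\zeta_q(a),\zeta_q(a+2),\dots,\zeta_q(A)$
has dimension $\gg(A-a)/\sqrt A$, with an explicit constant. Hence the gaps
between the odd $k$ for which $\zeta_q(k)$ is irrational are $O(\sqrt k)$, and
the field generated by $\zeta_q(3),\zeta_q(5),\dots,\zeta_q(A)$ has degree $\gg A$.
These statements follow from a measure of simultaneous approximation. It is
obtained from block Hankel matrices of $q$-series whose highest poles at roots
of unity occur only in a part of small rank.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Two kinds of results are known on the values of the Riemann zeta function at
odd integers. The first concerns single values: Ap\'ery \cite{ap} proved that
$\zeta(3)$ is irrational, and Fauzan \cite{fau} has recently done the same for
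$\zeta(5)$. The second concerns families. Ball and Rivoal \cite{br} showed that
the odd zeta values span a space of infinite dimension over $\Q$ (see
\cite{fi2,flsz} for stronger quantitative forms), and one can to some extent
say where the irrational values lie. Thus Zudilin \cite{zu1} found one among
$\zeta(b+2),\zeta(b+4),\dots,\zeta(8b-1)$ for every odd $b\ge1$; further
results of this type are due to Fischler \cite{fi1} and Davidson \cite{dav}.

The same questions arise for the Lambert series
\[
\zeta_q(k)=\sum_{m=1}^\infty m^{k-1}\frac{q^m}{1-q^m}
=\sum_{m=1}^\infty\sigma_{k-1}(m)\,q^m,\qquad 0<|q|<1,
\]
at algebraic points $q$. When $k$ is even they are essentially Eisenstein
series, and Nesterenko's theorem \cite{ne} shows that they are transcendental.
When $k\ge3$ is odd there is no such modular structure. The basic result in
this case is due to Krattenthaler, Rivoal and Zudilin.

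\begin{theo}[\cite{krz}]\label{th:krz}
Suppose that $1/q\in\Z\setminus\{\pm1\}$. As $A\to\infty$ through odd integers,
\[
\dim_\Q\bigl(\Q+\Q\,\zeta_q(3)+\Q\,\zeta_q(5)+\dots+\Q\,\zeta_q(A)\bigr)
\ge\frac{\pi+o(1)}{2\sqrt{\pi^2+12}}\sqrt A .
\]
\end{theo}

Jouhet and Mosaki \cite{jm} refined the underlying arithmetic estimates, and
showed that one of $\zeta_q(3),\zeta_q(5),\zeta_q(7),\zeta_q(9)$ is irrational
for the same $q$. Theorem~\ref{th:krz} says little about the position of the
irrational values: it does not rule out that $\zeta_q(k)$ be rational for all odd $k$
between $A$ and $A^{2}$. Its extension to other algebraic $q$ is raised in
\cite[\S3.5]{krz}. The purpose of this article is to deal with both points.

Throughout, $q$ is an algebraic number with $0<|q|<1$, and $\K\subset\C$ is a
number field containing $q$. We put $d=[\K:\Q]$ if $\K\subset\mathbb R$ and
$d=[\K:\Q]/2$ otherwise. With $h$ the absolute logarithmic Weil height, let
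\[
\lambda=\log|1/q|,\qquad \eta=\frac{d\,h(q)}{\lambda}.
\]
We always have $\eta\ge1$, and $\eta=1$ when $1/q\in\Z$ and $\K=\Q$.

\begin{theo}\label{th:dim}
For all odd integers $A\ge a\ge3$,
\[
\dim_\K\bigl(\K+\K\,\zeta_q(a)+\K\,\zeta_q(a+2)+\dots+\K\,\zeta_q(A)\bigr)
\ge\frac{A-a}{40\sqrt{\eta A}}.
\]
\end{theo}

For $a=3$ this has the order of magnitude of Theorem~\ref{th:krz}, with a
smaller constant. Its uniformity in $a$ and in $\K$ has the following
consequences.

\begin{theo}\label{th:gap}
{\rm i)} For every odd $a\ge3$ there is an odd integer $k$ such that
\[
a\le k\le a+40\sqrt{\eta a}+1600\,\eta+2
\qquad\text{and}\qquad \zeta_q(k)\notin\K .
\]
In particular, if $1/q\in\Z\setminus\{\pm1\}$, then $\zeta_q(k)$ is irrational
for some odd $k$ between $a$ and $a+40\sqrt a+1602$.

{\rm ii)} For every odd $A\ge3$, the (possibly infinite) degree of the field
$\Q\bigl(q,\zeta_q(3),\zeta_q(5),\dots,\zeta_q(A)\bigr)$ over $\Q$ is at least
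\[
\frac{\lambda}{h(q)}\cdot\frac{(A-3)^2}{1600\,A}.
\]
\end{theo}

The bound in ii) is linear in $A$, whereas Theorem~\ref{th:krz} gives one of
order $\sqrt A$. Both theorems will be deduced from a measure of simultaneous
approximation. For a tuple $\xi$ of algebraic numbers, $h(\xi)$ denotes the
height of the projective point $(1:\xi)$.

\begin{theo}\label{th:app}
Let $A>a\ge3$ be odd, let $I=\{a,a+2,\dots,A\}$, and suppose that
\begin{equation}\label{eq:eps}
\frac{40\sqrt{\eta A}}{A-a}<\ep<1 .
\end{equation}
There is a constant $c>0$ such that, for every $\xi=(\xi_k)\in\K^I$,
\[
\max_{k\in I}|\zeta_q(k)-\xi_k|\ge c\,
\exp\Bigl(-\frac{d\,h(\xi)}{1-\ep}\Bigr).
\]
\end{theo}

For rational $q$, this says that fractions with a common denominator $Q$ cannot
approximate all the $\zeta_q(k)$, $k\in I$, to within less than a constant
times $Q^{-1/(1-\ep)}$. The exponent can be taken close to the
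optimal value $1$ as soon as $(A-a)/\sqrt A$ is large.

These results fall short of what one expects, namely that $1$ and all the odd
$q$-zeta values are linearly independent. In particular we do not prove that any
prescribed $\zeta_q(k)$ is irrational. Section~\ref{sec:lim} explains where the
method stops.

We work with determinants rather than with single linear forms. Hankel
determinants were applied to $q$-series by B\'ezivin \cite{bez} and in
\cite{krvz}, and to irrationality in general by Zudilin \cite{zu2}. In the
proofs of the irrationality of $\zeta(5)$ \cite{fau,dav}, denominators are saved by bounding
ranks at each prime, and our arithmetic estimate is in that spirit. Summing a
high derivative of a rational function in order to remove the first zeta values
is a device used in \cite{zu1}. Difference equations are used to bound the rank
of a Hankel matrix in \cite{dav,flsz}; in \cite{dav}, as here, the bound
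survives when the zeta values are replaced by arbitrary numbers. Our rank lemma
is a $q$-difference variant of Shidlovsky's lemma with several solutions, for
which see \cite{bb,fi2}. Dimension bounds and simultaneous approximation are
also treated together, for Hurwitz zeta values, in \cite{cm}. The feature on
which our bounds depend is that the order of the derivative varies along the
matrix, as a second Hankel index.

\section{Proofs of Theorems \ref{th:dim} and \ref{th:gap}}

In this section we assume Theorem~\ref{th:app}.

\begin{proof}[Proof of Theorem \ref{th:dim}]
Let $r\ge1$ be the dimension in question. We may suppose that
$A-a>40\sqrt{\eta A}$, and it is enough to show that $r\ge1/\ep$ for every
$\ep$ satisfying \eqref{eq:eps}. Theorem~\ref{th:app} shows that the
$\zeta_q(k)$, $k\in I$, are not all in $\K$, so $r\ge2$. Choose a basis
$\theta_1=1,\theta_2,\dots,\theta_r$ of the space, and write
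$\zeta_q(k)=\sum_ib_{k,i}\theta_i$ with $b_{k,i}\in\K$. If $\K$ is real, so are
the $\theta_i$.

Apply Minkowski's theorem to the lattice $\mathcal O_\K^r$ in
$(\K\otimes_\Q\mathbb R)^r$. For every $Q\ge1$ it gives a non-zero
$(p_1,\dots,p_r)\in\mathcal O_\K^r$ such that
\[
|p_1|\ll Q^{r-1},\qquad |p_1\theta_i-p_i|\ll Q^{-1}\quad(2\le i\le r),
\]
and such that all the $p_i$ are $O(1)$ at the other archimedean places. The
constants do not depend on $Q$. A non-zero algebraic integer has norm at least
$1$ in absolute value, so for large $Q$ we have $p_1\ne0$, and then
$|p_1|\gg1$. The numbers $\xi_k=\sum_ib_{k,i}p_i/p_1$ satisfy
\[
|\zeta_q(k)-\xi_k|\ll\frac1{Q|p_1|},\qquad d\,h(\xi)\le\log|p_1|+O(1).
\]
Theorem~\ref{th:app} now gives
$Q\ll|p_1|^{\ep/(1-\ep)}\ll Q^{(r-1)\ep/(1-\ep)}$. Letting $Q\to\infty$, we get
$(r-1)\ep\ge1-\ep$, that is, $r\ge1/\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gap}]
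i) Let $H$ be the least even integer with $H\ge40\sqrt{\eta a}+1600\eta$. Then
$H(H-1600\eta)>1600\eta a$, that is, $H>40\sqrt{\eta(a+H)}$. So for $A=a+H$ the
dimension in Theorem~\ref{th:dim} exceeds $1$.

ii) If the degree is finite, take this field for $\K$, and take $a=3$. The
dimension is $1$, hence $\eta\ge(A-3)^2/(1600A)$. Finally
$[\K:\Q]\ge d=\eta\lambda/h(q)$.
\end{proof}

\section{Proof of Theorem \ref{th:app}}

\subsection{The method}\label{sec:method}
Fix $a$, $A$ and $\ep$ as in the theorem, and put
\[
L=\Bigl\lfloor\frac{A-a+6}{8}\Bigr\rfloor,\qquad J=4L,\qquad C=2L(A+J)+1 .
\]
Since $A-a$ is even, \eqref{eq:eps} gives
\begin{equation}\label{eq:L}
a+8L-6\le A,\qquad L\ge\frac{A-a}8,\qquad \ep^2L^2>25\,\eta A .
\end{equation}
Let $n\ge C$ be an integer, and put
\[
N=L^2n,\qquad m=2Ln-C .
\]
From now on, implied constants may depend on $q$, $\K$, $a$, $A$ and $\ep$, but
on nothing else. We write $\bz=(\zeta_q(k))_{k\in I}$. We use the maximum norm
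$|\cdot|$ on $\C^I$ and the Euclidean operator norm $\|\cdot\|$ on matrices.

Let $T$ and $X=(X_k)_{k\in I}$ be indeterminates, and let
$\Pi(T)=(1-T)(1-T^2)\cdots(1-T^{2n})$. We shall construct a matrix $M_n(T,X)$,
with $N$ columns and $N+LC$ rows, whose entries are polynomials of degree at
most $1$ in $X$ over $\Q[T,\Pi^{-1}]$. It has the following properties.

\medskip
\begin{itemize}
\item[A)] We have $M_n(q,\bz)=\sum_{\nu>n}U_\nu$, where each matrix $U_\nu$ has
rank at most $A$.

\item[B)] We have $\|U_\nu\|\le e^{O(n)}|q|^{m\nu}$ for all $\nu>n$, and
$\|M_n(q,\xi)-M_n(q,\bz)\|\le e^{O(n)}|\xi-\bz|$ for all $\xi\in\C^I$.

\item[C)] There is a positive integer $c_0$, independent of $n$, such that for
every $N\times N$ minor $\Delta(T,X)$ of $M_n(T,X)$,
\[
P=c_0^N\,\Pi^{3JN+AJn}\,\Delta\in\Z[T,X].
\]
Moreover $\deg_XP\le N$ and $\deg_TP\le(24L^3+8LA)n^3+O(n^2)$, and the sum
$\mathcal L(P)$ of the absolute values of the coefficients of $P$ is at most
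$e^{O(n^2\log n)}$.

\item[D)] For every $\xi\in\C^I$, the matrix $M_n(q,\xi)$ has rank $N$.
\end{itemize}
\medskip

We combine these with the following standard consequence of the product formula
(see \cite[Chapter~3]{wal}).

\begin{prop}[\sc Liouville's inequality]\label{prop:liou}
If $P\in\Z[T,X]$, $\xi\in\K^I$ and $P(q,\xi)\ne0$, then
\[
\log|P(q,\xi)|\ge-d\bigl(\log\mathcal L(P)+h(q)\deg_TP+h(\xi)\deg_XP\bigr),
\]
where $\deg_X$ is the total degree in $X$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:app}]
We show that, for every real $w$ at least equal to some $w_0>0$, there is no
$\xi\in\K^I$ with
\begin{equation}\label{eq:hyp}
|\xi-\bz|\le e^{-w}\qquad\text{and}\qquad d\,h(\xi)\le(1-\ep)w .
\end{equation}
The theorem then follows with $c=e^{-w_0}$, on taking
$w=w_0+d\,h(\xi)/(1-\ep)$.

Suppose that \eqref{eq:hyp} holds with $w$ large, and choose $n$ such that
\begin{equation}\label{eq:w}
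w=\frac{2\ep\lambda L^3}{A}\,n^2+O(n).
\end{equation}
By D), some $N\times N$ minor $\Delta$ does not vanish at $(q,\xi)$. Let
$s_1\ge\dots\ge s_N$ be the singular values of the corresponding submatrix of
$M_n(q,\xi)$. Recall that $s_i$ is its distance to the matrices of rank less than $i$. By
A), the sum of the first $\lfloor(i-1)/A\rfloor$ matrices $U_\nu$ has rank less
than $i$, and all the remaining ones have $\nu\ge i/A$. So B) gives
\[
\log s_i\le-\min(w,\lambda mi/A)+O(n).
\]
Since $\sum_{i\ge1}\max(0,w-\lambda mi/A)\le Aw^2/(2\lambda m)$, we obtain
\[
\log|\Delta(q,\xi)|\le-Nw+\frac{Aw^2}{2\lambda m}+O(n^2).
\]
On the other hand $\log|\Pi(q)|=O(1)$, so C) and Proposition~\ref{prop:liou}
give
\[
\log|\Delta(q,\xi)|\ge-(1-\ep)Nw-\eta\lambda(24L^3+8LA)n^3-O(n^2\log n).
\]
By \eqref{eq:w},
\[
\ep Nw-\frac{Aw^2}{2\lambda m}=\frac{\ep^2\lambda L^5}{A}\,n^3+O(n^2).
\]
If \eqref{eq:hyp} had solutions for arbitrarily large $w$, we would therefore
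have
\begin{equation}\label{eq:final}
\frac{\ep^2L^5}{A}\le\eta\,(24L^3+8LA).
\end{equation}
But \eqref{eq:L} implies $L^2>25A$, so the right side is less than
$25\eta L^3$. This contradicts the last inequality of \eqref{eq:L}.
\end{proof}

Properties A), B), C) and D) are Lemmas~\ref{lem:series}, \ref{lem:size},
\ref{lem:arith} and \ref{lem:rank} below.

\subsection{Auxiliary functions}
For $k\ge0$ let
\[
\rho_k(z)=\frac1{k!}\Bigl(z\frac{\mathrm d}{\mathrm dz}\Bigr)^k\frac z{1-z}.
\]
Then $k!\,(1-z)^{k+1}\rho_k(z)\in\Z[z]$, and for $k\ge1$ the function $\rho_k$
vanishes at $0$ and at $\infty$. Since $\rho_0(e^t)+1/t$ is holomorphic at
$t=0$, we have
\begin{equation}\label{eq:polar}
\rho_k(e^t)=t^{-k-1}+(\text{a function holomorphic at }t=0)
\qquad\text{for odd }k.
\end{equation}
From $k!\,\rho_k(z)=\sum_{\mu\ge1}\mu^kz^\mu$ we get, for small $t$,
\begin{equation}\label{eq:taylor}
\sum_{\nu=1}^\infty\rho_k(q^\nu e^t)
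=\sum_{i=0}^\infty\frac{\zeta_q(k+i+1)}{k!\,i!}\,t^i .
\end{equation}

We only use the odd orders
\[
k(u,v)=a-2+2u+2v,\qquad 0\le u,v<L .
\]
By \eqref{eq:L}, each such $k$ satisfies $k\ge1$ and
\begin{equation}\label{eq:kJ}
k+J\le A .
\end{equation}
Hence $k+i+1\in I$ for every odd $i$ with $0<i<J$. For these $k$ and for
$-n\le j\le n$, we can thus define a power series in $t$ by
\begin{equation}\label{eq:G}
G_{k,j}(t)=2\sum_{\substack{0<i<J\\ i\ \mathrm{odd}}}
\frac{X_{k+i+1}}{k!\,i!}\,t^i
-\sum_{\nu=1}^{n+j}\rho_k(T^\nu e^t)+\sum_{\nu=1}^{n-j}\rho_k(T^\nu e^{-t}).
\end{equation}

\begin{lem}\label{lem:G}
{\rm i)} We have $G_{k,-j}(-t)=-G_{k,j}(t)$.

{\rm ii)} Let $r_k(z)=\rho_k(q^{n+1}z)+\rho_k(q^n/z)$. For $T=q$, any value of
$X$, and $-n\le j<n$,
\[
G_{k,j}(t)-G_{k,j+1}(t)=r_k(q^je^t).
\]

{\rm iii)} For $T=q$, $X=\bz$ and $z=q^je^t$,
\[
G_{k,j}(t)\equiv\sum_{\nu>n}\bigl(\rho_k(q^\nu z)-\rho_k(q^\nu/z)\bigr)
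\pmod{t^J}.
\]
\end{lem}

\begin{proof}
Parts i) and ii) are read off from \eqref{eq:G}. The series in iii) equals
\[
\sum_{\nu>n+j}\rho_k(q^\nu e^t)-\sum_{\nu>n-j}\rho_k(q^\nu e^{-t}).
\]
Apply \eqref{eq:taylor} to $t$ and to $-t$; the terms with $i$ even cancel.
\end{proof}

\subsection{Construction of the matrices}
Put $x=z+1/z$ and $x_j=T^j+T^{-j}$. For $0\le\gamma\le2Ln+C$, consider the
rational function
\begin{equation}\label{eq:R}
R_\gamma(z)=\frac{x^\gamma}{\prod_{j=1}^n(x-x_j)^J}
=\frac{z^{Jn-\gamma}(1+z^2)^\gamma}{\prod_{1\le|l|\le n}(1-T^lz)^J}.
\end{equation}
It is invariant under $z\mapsto1/z$ and under $T\mapsto1/T$. It has poles of
order $J$ at $z=T^{\pm1},\dots,T^{\pm n}$, and it vanishes at $0$ and at
$\infty$ to order $Jn-\gamma\ge m>0$.

The columns of $M_n(T,X)$ are indexed by the pairs $(u,\alpha)$ with
$0\le u<L$ and $0\le\alpha<Ln$. Its rows are indexed by the pairs $(v,\beta)$
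with $0\le v<L$ and $0\le\beta<Ln+C$. The corresponding entry is
\begin{equation}\label{eq:M}
\sum_{j=1}^n\Res_{t=0}\;R_{\alpha+\beta}(T^je^t)\,G_{k(u,v),j}(t)\dd t .
\end{equation}
It depends on the series $G_{k,j}$ only modulo $t^J$. We write $[t^i]F$ for the
coefficient of $t^i$ in a Laurent series $F$.

\begin{lem}\label{lem:series}
For $T=q$ and $\nu>n$, let $U_\nu$ be the matrix with entries
$[t^{k(u,v)}]\,R_{\alpha+\beta}(q^\nu e^t)$. Then
$M_n(q,\bz)=\sum_{\nu>n}U_\nu$, and $U_\nu$ has rank at most $A$.
\end{lem}

\begin{proof}
Let $R=R_{\alpha+\beta}$, and let $y\ne0$ not be a pole of $R$. The form
\[
R(z)\,\rho_0(y/z)\,\frac{\mathrm dz}z=\frac{y\,R(z)}{z(z-y)}\dd z
\]
is regular at $0$ and $\infty$, and has residue $R(y)$ at $z=y$. We apply the
residue theorem, and substitute $z\mapsto1/z$ in the residues at
$q^{-1},\dots,q^{-n}$. This gives
\[
R(y)=\sum_{j=1}^n\Res_{z=q^j}R(z)\bigl(\rho_0(yz)-\rho_0(y/z)\bigr)
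\frac{\mathrm dz}z .
\]
Now apply $\frac1{k!}(y\frac{\mathrm d}{\mathrm dy})^k$, which replaces
$\rho_0$ by $\rho_k$ on the right, put $y=q^\nu$, and sum over $\nu>n$. The
series in Lemma~\ref{lem:G}\,iii) converges uniformly near each $z=q^j$, so the
first assertion follows from that lemma.

Let $k^*=k(L-1,L-1)$. With $z=q^\nu e^t$, the entry of $U_\nu$ is
\[
[t^{k^*}]\;\bigl(t^{2(L-1-u)}x^\alpha\bigr)\bigl(t^{2(L-1-v)}x^\beta\bigr)
R_0(z).
\]
The three factors are power series in $t$. The first depends only on the
column, the second only on the row, and the third on neither. So $U_\nu$
factors through a bilinear form on $\C[[t]]/(t^{k^*+1})$, and its rank is at
most $k^*+1\le A$.
\end{proof}

\subsection{Asymptotic estimates}

\begin{lem}\label{lem:size}
Property {\rm B)} holds.
\end{lem}

\begin{proof}
Let $\delta=\min(1,\lambda/2)$. For $|t|\le\delta$ and $\mu\in\Z\setminus\{0\}$,
the number $|1-q^\mu e^t|$ is bounded below by a positive constant. The same is
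true of $|1-e^t|$ on the circle $|t|=\delta$. For $\nu\ge1$ and $|t|=\delta$ we
have $|q^\nu e^t|<1$, so the second expression in \eqref{eq:R} gives
\[
|R_\gamma(q^\nu e^t)|\le e^{O(n)}|q|^{m\nu}.
\]
For $\nu>n$ the function $R_\gamma(q^\nu e^t)$ is holomorphic in
$|t|\le\delta$, and Cauchy's inequality bounds the entries of $U_\nu$ as
required. For $1\le\nu\le n$ its only pole in this disc is $t=0$, and the
coefficients of its polar part are at most $e^{O(n)}$. By \eqref{eq:G} and
\eqref{eq:M}, the coefficient of each $X_k$ in each entry of $M_n(q,X)$ is then
at most $e^{O(n)}$. The matrices have $O(n)$ rows and columns, so the same
bounds hold for their norms.
\end{proof}

\subsection{Arithmetic estimate}

\begin{lem}\label{lem:arith}
Property {\rm C)} holds.
\end{lem}

\begin{proof}
\emph{The entries.} For $1\le j\le n$, formula \eqref{eq:R} reads
\[
R_\gamma(T^je^t)=\frac{(T^je^t)^{Jn-\gamma}(1+T^{2j}e^{2t})^\gamma}{(1-e^t)^J}
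\prod_{\substack{1\le|l|\le n\\ l\ne-j}}\frac1{(1-T^{j+l}e^t)^J}.
\]
In the product, $|j+l|$ lies between $1$ and $2n$ and takes each value at most
twice. For $Y=T^{\mu}$ with $\mu\ne0$ we have
\[
\frac1{1-Ye^t}=\frac1{1-Y}\sum_{i\ge0}\Bigl(\frac Y{1-Y}\Bigr)^i(e^t-1)^i,
\]
and both $1/(1-Y)$ and $Y/(1-Y)$ belong to $(1-T^{|\mu|})^{-1}\Z[T]$. It follows
that
\begin{equation}\label{eq:Rden}
R_\gamma(T^je^t)=\sum_{i\ge0}b_i(T)\,(e^t-1)^{i-J},\qquad
\Pi^{3J}b_i\in\Z[T]\quad\text{for }i<J .
\end{equation}
The coefficient of $t^i$ in $\rho_k(T^\nu e^{\pm t})$ is
$(\pm1)^i\binom{k+i}{i}\rho_{k+i}(T^\nu)$. Hence there is a positive integer
$c_0$, independent of $n$, such that the entries of $c_0M_n(T,X)$ belong to
$\Z[T,\Pi^{-1}][X]$.

These entries have no pole at $T=\infty$. Indeed, this is true of the functions
$\rho_{k+i}(T^\nu)$. It is also true of the coefficients of the polar part of
$R_\gamma(T^je^t)$, because they have no pole at $T=0$ and $R_\gamma(T^je^t)$ is
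invariant under $(T,t)\mapsto(1/T,-t)$.

\smallskip
\emph{The poles at roots of unity.} Let $\omega$ be a root of unity of order
$\ell$, and let $g=\lfloor2n/\ell\rfloor$ be the order of vanishing of $\Pi$ at
$\omega$. Put $T=\omega e^y$ and work over the field $\C((y))$. If
$\ell\nmid\nu$, then $\rho_k(T^\nu e^{\pm t})\in\C[[y,t]]$. If $\ell\mid\nu$,
then \eqref{eq:polar} gives
\[
\rho_k(T^\nu e^{\pm t})\in(\nu y\pm t)^{-k-1}+\C[[y,t]],
\]
where the first term is to be expanded in powers of $t$. For each $j$, the
number of terms of this second kind in \eqref{eq:G} is
$\lfloor(n+j)/\ell\rfloor+\lfloor(n-j)/\ell\rfloor\le g$. Using
\eqref{eq:Rden}, we can therefore write
\[
\Pi^{3J}M_n=M'+M'',
\]
where $M'$ has entries in $\C[[y]][X]$, and $M''$ is a sum of at most $ng$
matrices with entries
\begin{equation}\label{eq:low}
\mp\,\Pi^{3J}\Res_{t=0}\;\frac{x^\alpha}{(\nu y\pm t)^{2u}}\cdot
\frac{x^\beta}{(\nu y\pm t)^{2v}}\cdot
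\frac{R_0(z)}{(\nu y\pm t)^{a-1}}\dd t,\qquad z=T^je^t .
\end{equation}
The first two factors under the residue are power series in $t$ over $\C((y))$.
One depends only on the column and the other only on the row. The third factor
depends on neither, and has a pole of order $J$ in $t$. So the matrix
\eqref{eq:low} factors through a bilinear form on $\C((y))[[t]]/(t^J)$, and has
rank at most $J$. Consequently $M''$ has rank at most $Jng$.

For $i<J$, the coefficient of $t^i$ in $(\nu y\pm t)^{-k-1}$ has a pole of order
$k+i+1\le A$ in $y$, by \eqref{eq:kJ}. In view of \eqref{eq:Rden}, the entries
of $M''$ have poles of order at most $A$. Now expand the minor
$\Pi^{3JN}\Delta$ of $M'+M''$ by multilinearity in the columns. A term with more
than $Jng$ columns taken from $M''$ is zero. Every other term has a pole of
order at most $AJng$, which is the order of vanishing of $\Pi^{AJn}$. Thus $P$
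has no pole at $T=\omega$.

We have shown that $P\in\Z[T,\Pi^{-1}][X]$ has no pole at any root of $\Pi$. The
leading coefficient of $\Pi$ is $\pm1$, so $P\in\Z[T,X]$. Clearly
$\deg_XP\le N$. Since $\Delta$ has no pole at $T=\infty$,
\[
\deg_TP\le(3JN+AJn)\,n(2n+1)=(24L^3+8LA)n^3+O(n^2).
\]

\smallskip
\emph{The coefficients.} Let $|T|=1-1/n$ and $|X_k|=1$ for all $k\in I$. For
$|t|\le1/(2n)$ and $\mu\in\Z\setminus\{0\}$ we have $|1-T^\mu e^t|\gg1/n$, and
on the circle $|t|=1/(2n)$ we also have $|1-e^t|\gg1/n$. Computing the residues
\eqref{eq:M} on this circle, we see that the entries of $M_n(T,X)$ are at most
$e^{O(n\log n)}$. As $|\Pi(T)|\le4^n$, we get $|P(T,X)|\le e^{O(n^2\log n)}$. By
Cauchy's inequalities, the coefficients of $P$ are at most
$(1-1/n)^{-\deg_TP}e^{O(n^2\log n)}=e^{O(n^2\log n)}$. There are $n^{O(1)}$ of
them, which completes the proof.
\end{proof}

\subsection{The rank of the matrices}

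\begin{lem}\label{lem:rank}
Property {\rm D)} holds.
\end{lem}

\begin{proof}
Put $T=q$ and $X=\xi$, and suppose that the columns satisfy a non-trivial linear
relation with coefficients $c_{u,\alpha}$. We shall construct a non-zero
rational function with more zeros than poles.

\smallskip
\emph{An interpolation problem.} Let $Q_u(z)=\sum_\alpha c_{u,\alpha}x^\alpha$,
and let $Q\ne0$ be the column vector $(Q_u)_{0\le u<L}$. Introduce the
$L\times L$ matrices
\[
\mathbf G_j(t)=\bigl(G_{k(u,v),j}(t)\bigr)_{v,u},\qquad
\mathbf r(z)=\bigl(r_{k(u,v)}(z)\bigr)_{v,u}.
\]
The numbers $x_1,\dots,x_n$ are distinct. For $z=q^je^t$ with $1\le j\le n$, the
function $x-x_j$ is a local coordinate at $t=0$, since
$\mathrm dx=(z-1/z)\dd t$. So there are polynomials $P_0,\dots,P_{L-1}$ of
degree less than $Jn$ such that the vector $S$ with coordinates
$S_v(z)=(z-1/z)P_v(x)$ satisfies
\begin{equation}\label{eq:cong}
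S(q^je^t)\equiv\mathbf G_j(t)\,Q(q^je^t)\pmod{t^J}
\end{equation}
for $1\le j\le n$. We have $Q(1/z)=Q(z)$ and $S(1/z)=-S(z)$, so by
Lemma~\ref{lem:G}\,i) the congruence also holds for $-n\le j\le-1$.

The relation between the columns now reads
\[
\sum_{j=1}^n\Res_{x=x_j}\frac{x^\beta P_v(x)}{\prod_{l=1}^n(x-x_l)^J}\dd x=0
\qquad(0\le v<L,\ 0\le\beta<Ln+C).
\]
Expanding at $x=\infty$, we deduce that $\deg P_v<Jn-Ln-C$. Hence the Laurent
polynomials $S_v$ have poles of order at most $3Ln-C$ at $0$ and at $\infty$.
Those of the $Q_u$ have order at most $Ln\le3Ln-C$.

\smallskip
\emph{A difference operator.} For a pair $(F,H)\in\C(z)^L\oplus\C(z)^L$, let
\[
\tau(F,H)=\bigl(F(qz),\;H(qz)+\mathbf r(z)F(qz)\bigr).
\]
This map is additive, and $\tau(f\cdot(F,H))=f(qz)\,\tau(F,H)$ for $f\in\C(z)$.
Say that $(F,H)$ is \emph{adapted to} $j$ if it is regular at $q^j$ and
satisfies \eqref{eq:cong} in place of $(Q,S)$. By Lemma~\ref{lem:G}\,ii), if
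$-n\le j<n$ and $(F,H)$ is adapted to $j+1$, then $\tau(F,H)$ is adapted to $j$.
Therefore the pairs
\begin{equation}\label{eq:wi}
\mathbf w_i=\tau^i(Q,S)
=\Bigl(Q(q^iz),\;S(q^iz)+\sum_{l=0}^{i-1}\mathbf r(q^lz)\,Q(q^iz)\Bigr)
\end{equation}
with $0\le i<2L$ are adapted to every $j$ in the set
\[
\mathcal J=\{-n,\dots,-2L-1\}\cup\{1,\dots,n-2L\},
\]
which has $2(n-2L)$ elements.

\smallskip
\emph{The span of the $\mathbf w_i$.} Let $V$ be the $\C(z)$-span of all the
$\mathbf w_i$, $i\ge0$. It is stable under $\tau$. If some $\mathbf w_i$ lies in
the span of its predecessors, then all the later ones lie in that span as well;
so the first $\dim V$ of the $\mathbf w_i$ form a basis of $V$. Let $V_1\ne0$
be the projection of $V$ on the first factor, and let $V_0=\{H:(0,H)\in V\}$.
Both are subspaces of $\C(z)^L$ stable under the substitution $z\mapsto qz$. The
reduced echelon basis of such a subspace is unique, so it is fixed by this
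substitution. As $q$ is not a root of unity, it consists of constant vectors.

We claim that $V_0=\C(z)^L$. If not, there is a non-zero constant row vector
$\kappa'$ with $\kappa'V_0=0$. Choose a non-zero constant vector $\kappa\in V_1$,
and $H$ with $(\kappa,H)\in V$. Since $\tau(\kappa,H)-(\kappa,H)\in V$, we have
$H(qz)-H(z)+\mathbf r(z)\kappa\in V_0$. So the rational function
$\phi=\kappa'H$ satisfies
\begin{equation}\label{eq:tele}
\phi(z)-\phi(qz)=\sum_{u,v}\kappa_u\kappa'_v\,r_{k(u,v)}(z).
\end{equation}
Let $u^*$ and $v^*$ be the largest indices with $\kappa_{u^*}\ne0$ and
$\kappa'_{v^*}\ne0$, and let $k=k(u^*,v^*)$. Consider the linear form
\[
f\longmapsto\sum_{j\in\Z}\,[t^{-k-1}]\,f(q^je^t)
\]
on $\C(z)$; the sum has finitely many non-zero terms. It vanishes on the left
side of \eqref{eq:tele}, and on $r_{k'}$ for $k'<k$. Because $k$ is odd,
\eqref{eq:polar} shows that each of the two poles $q^{-n-1}$ and $q^n$ of $r_k$
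contributes $1$. We obtain $0=2\kappa_{u^*}\kappa'_{v^*}$, which is false. This
proves the claim, and so $\dim V=\mu+L$ with $\mu=\dim V_1\le L$.

\smallskip
\emph{Counting zeros and poles.} On $V_1$, every coordinate is a linear
combination, with constant coefficients, of the $\mu$ pivot coordinates of the
echelon basis. In each of $\mathbf w_0,\dots,\mathbf w_{\mu+L-1}$, keep these
$\mu$ coordinates of the first component and all $L$ coordinates of the second.
Let $W(z)$ be the determinant of the square matrix with these rows. The
coordinates that we keep determine an element of $V$, so $W\ne0$.

Let $j\in\mathcal J$ and $z=q^je^t$. Since the $\mathbf w_i$ are adapted to $j$,
each of the last $L$ columns is congruent modulo $t^J$ to a linear combination of
the first $\mu$ columns, with coefficients in $\C[[t]]$. So $W$ vanishes at $q^j$
to order at least $LJ$. Counting multiplicities, $W$ has at least
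\[
2LJ(n-2L)=2LJn-4L^2J
\]
zeros.

By \eqref{eq:wi}, the entries of the first $\mu$ columns have poles only at $0$
and $\infty$, of order at most $Ln$. The entries of the last $L$ columns have
poles of order at most $3Ln-C$ at $0$ and $\infty$. Their other poles have order
at most $A$, and lie among the $4L$ points $q^{-n-1-l}$, $q^{n-l}$ with
$0\le l<2L$. So the number of poles of $W$ on the Riemann sphere is at most
\[
2L\cdot Ln+2L(3Ln-C)+4L^2A=2LJn-2LC+4L^2A .
\]
A non-zero rational function has as many zeros as poles, so $C\le2L(A+J)$. This
contradicts the definition of $C$.
\end{proof}

\section{Comparison with linear forms, and limits of the method}\label{sec:lim}

\subsection{The role of the second index}
By Lemma~\ref{lem:series}, each entry of $M_n(q,\bz)$ is a series
\[
\frac1{k!}\sum_{\nu>n}\Bigl(z\frac{\mathrm d}{\mathrm dz}\Bigr)^k
\frac{(z+1/z)^\gamma}{\prod_{j=1}^n(z+1/z-q^j-q^{-j})^J}\,\bigg|_{z=q^\nu}.
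\]
It is a linear form in $1$ and the $\zeta_q(k')$ with $k'$ odd and
$k+2\le k'\le k+J$. The symmetry $z\mapsto1/z$ plays the part of the well-poised
symmetry in \cite{br,krz}. The natural denominator of its constant term has
degree of order $An^2$ in $q$, whereas Lemma~\ref{lem:size} bounds the series only by a power
of $|q|$ with exponent of order $Jn^2$. These estimates give nothing for a single
entry once $J$ is small compared with $A$.

The determinant improves both sides. The normalisation by $1/k!$ makes the polar
term $(\nu y\pm t)^{-k-1}$ a geometric progression in $k$. So when the $L$ values
of $u$ and $v$ are introduced, the size of the matrix is multiplied by $L$ but
the bound $J$ for the rank in \eqref{eq:low} is unchanged. For the same reason the bound $A$ for
the rank of $U_\nu$ does not grow with $L$.

\subsection{What is not reached}
Inequality \eqref{eq:final} can fail only if $L^2$ exceeds a constant multiple of
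$A$. These estimates therefore say nothing about intervals of length $o(\sqrt A)$,
and in particular nothing about a single value. We have not tried to optimise the
constant $40$.

The restriction to odd arguments is used in an essential way in
\eqref{eq:tele}. For even $k\ge2$ the two poles of $r_k$ contribute with opposite
signs, and the function in Lemma~\ref{lem:G}\,iii) is the sum of an elliptic
function and a rational function. This is the modular case, which is covered by
\cite{ne}.

\begin{thebibliography}{99}

\bibitem{ap} R. Ap\'ery, \emph{Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$},
Ast\'erisque \textbf{61} (1979), 11--13.

\bibitem{br} K. Ball and T. Rivoal, \emph{Irrationalit\'e d'une infinit\'e de
valeurs de la fonction z\^eta aux entiers impairs}, Invent. Math. \textbf{146}
(2001), 193--207.

\bibitem{bb} D. Bertrand and F. Beukers, \emph{\'Equations diff\'erentielles
lin\'eaires et majorations de multiplicit\'es}, Ann. Sci. \'Ecole Norm. Sup. (4)
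\textbf{18} (1985), 181--192.

\bibitem{bez} J.-P. B\'ezivin, \emph{Sur les propri\'et\'es arithm\'etiques d'une
fonction enti\`ere}, Math. Nachr. \textbf{190} (1998), 31--42.

\bibitem{dav} M. Davidson, \emph{The irrationality of $\zeta(5)$ and finite
windows of odd zeta values}, arXiv:2612.06858.

\bibitem{cm} \emph{Dimension and irrationality in Chowla--Milnor spaces},
arXiv:2612.44802.

\bibitem{fau} Fauzan, \emph{$\zeta(5)$ is irrational}, preprint (2026),
doi:10.5281/zenodo.22826419.

\bibitem{fi1} S. Fischler, \emph{Distribution of irrational zeta values},
arXiv:1310.1685.

\bibitem{fi2} S. Fischler, \emph{Linear independence of odd zeta values using
Siegel's lemma}, arXiv:2109.10136.

\bibitem{flsz} S. Fischler, L. Lai, J. Sprang and W. Zudilin, \emph{Many more odd
zeta values are irrational}, arXiv:2611.16156.

\bibitem{jm} F. Jouhet and \'E. Mosaki, \emph{Irrationalit\'e aux entiers impairs
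positifs d'un $q$-analogue de la fonction z\^eta de Riemann}, arXiv:0712.1762.

\bibitem{krz} C. Krattenthaler, T. Rivoal and W. Zudilin, \emph{S\'eries
hyperg\'eom\'etriques basiques, $q$-analogues des valeurs de la fonction z\^eta et
s\'eries d'Eisenstein}, J. Inst. Math. Jussieu \textbf{5} (2006), 53--79.

\bibitem{krvz} C. Krattenthaler, I. Rochev, K. V\"a\"an\"anen and W. Zudilin,
\emph{On the non-quadraticity of values of the $q$-exponential function and
related $q$-series}, Acta Arith. \textbf{136} (2009), 243--269.

\bibitem{ne} Yu. V. Nesterenko, \emph{Modular functions and transcendence
questions}, Sb. Math. \textbf{187} (1996), 1319--1348.

\bibitem{wal} M. Waldschmidt, \emph{Diophantine approximation on linear algebraic
groups}, Grundlehren Math. Wiss. \textbf{326}, Springer, 2000.

\bibitem{zu1} W. Zudilin, \emph{Irrationality of values of the Riemann zeta
function}, Izv. Math. \textbf{66} (2002), 489--542.

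\bibitem{zu2} W. Zudilin, \emph{A determinantal approach to irrationality},
Constr. Approx. \textbf{45} (2017), 301--310.

\end{thebibliography}

\end{document}
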